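\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kc}{\mathfrak{c}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\db}{\bar\partial}
\newcommand{\red}{/\!/}
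\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\newcommand{\Spinc}{\Spin^c}

\begin{document}

\title{Quantising singular reduced spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At a singular value of a momentum map, the reduced space is stratified, and it is customary to quantise it by desingularising it first. We show that this is unnecessary. For any proper Hamiltonian action with a compact reduced space, and any invariant compatible almost complex structure, the $\Spinc$-Dirac operator on the incomplete regular stratum is essentially self-adjoint and has discrete spectrum. With quantisation defined as the index of this operator, quantisation commutes with reduction for compact connected groups, with no assumption on the singularities. For noncompact unimodular groups, the same result removes the regularity and freeness assumptions from the asymptotic theorems of Mathai--Zhang and Hochs--Mathai on Hamiltonian actions.
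\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{HM1, HM2}, Hochs and Mathai carried the \emph{quantisation commutes with reduction} principle over to proper actions for which the group, the manifold and the orbit space may all be noncompact. Their theorems share a limitation with the index-theoretic theorems for compact groups. Either the reduced space is assumed to be smooth, or its quantisation is \emph{defined} to be that of another, less singular space. In this paper we prove that a singular reduced space of a Hamiltonian action can be quantised as it stands, by its own Dirac operator, and that the principle holds for this quantisation.

\subsection*{The regular case}

Let a compact, connected Lie group $G$ act on a compact symplectic manifold $(M,\omega)$, with momentum map $\mu$ and prequantum line bundle $L$. The quantisation $Q(M,L)$ is the equivariant index of the $\Spinc$-Dirac operator coupled to $L$. If $0$ is a regular value of $\mu$, then $M_0 := \mu^{-1}(0)/G$ is a symplectic orbifold, which is quantised in the same way. The conjecture of Guillemin and Sternberg \cite{GS}, proved in \cite{Mein, Par1, TZ}, is the equality
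\begin{equation} \label{eq intro}
Q(M,L)^G = Q(M_0, L_0).
\end{equation}
It was extended to proper momentum maps in \cite{MaZ, Par2}. For noncompact groups it was formulated in \cite{HL, HM1}, and proved for high powers of $L$ in \cite{HM1, MZ}, when $G$ acts freely on $\mu^{-1}(0)$.

\subsection*{The singular case}

In general, $M_0$ is a stratified space with iterated conical singularities of arbitrary depth \cite{SL}. Meinrenken and Sjamaar \cite{MS} proved \eqref{eq intro} with $M_0$ replaced by a partial desingularisation, or by the reduced space at a nearby generic value. The second device is the one adopted for $\Spinc$-manifolds in \cite{HM2, PV}. For K\"ahler manifolds, one can use sheaf cohomology on the complex space $M_0$ instead \cite{Sj, Teleman, Zhang}. For circle actions, the number $Q(M,L)^G$ was expressed as a sum of contributions from the strata of $M_0$ in \cite{DIR}.

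None of these results concerns a Dirac operator on $M_0$ itself, although there is an obvious candidate. The open dense stratum $M_0^{\circ}$ inherits a metric and an almost complex structure from $M$, and hence a Dirac operator $D_{M_0}$. The difficulty is that $M_0^{\circ}$ is incomplete, and in general has unbounded curvature. On such spaces, a Dirac operator can have many closed extensions, with different indices. Boeijink, Landsman and van Suijlekom \cite{BLS} proposed to quantise singular reduced spaces by this operator. They carried this out for the conjugation action by a compact Lie group on its cotangent bundle, where $M_0$ is a flat orbifold. To our knowledge, the general case has remained open.

Our first main result, Theorem \ref{thm sa}, states that no boundary conditions are ever needed. For every proper Hamiltonian action with $M_0$ compact, and every invariant compatible almost complex structure, $D_{M_0}$ is essentially self-adjoint and has compact resolvent. The second main result, Theorem \ref{thm QR}, gives the equality
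\begin{equation} \label{eq intro 2}
Q(M,L)^G = \dim \ker_{L^2} D_{M_0}^+ - \dim \ker_{L^2} D_{M_0}^-
\end{equation}
in the setting of \eqref{eq intro}, without any regularity assumption.

\subsection*{The noncompact case}

We deduce \eqref{eq intro 2} from a local statement, Theorem \ref{thm local}. For any unimodular group, it identifies the contribution of $\mu^{-1}(0)$ to the invariant index of \cite{Br2, HM1} with the index of $D_{M_0}$. It is pointed out in \cite{HM2} that the estimates which localise this invariant index to $\mu^{-1}(0)$ remain valid at singular values. What was missing was the computation near $\mu^{-1}(0)$. With it, \eqref{eq intro 2} follows for compact groups and proper momentum maps, and for noncompact groups and high powers of $L$.

The symplectic hypothesis is needed for the question to make sense. The zero set of a general $\Spinc$-momentum map need not be stratified at all: for a free circle action, it can be any closed invariant set.

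\subsection*{Methods}

The analysis of Dirac operators on cones goes back to \cite{BS, Cheeger, Chou}. On stratified spaces, essential self-adjointness is known if the operators on all links have a large enough spectral gap \cite{AGR, HLV}. That gap is usually assumed, or arranged by rescaling the links. Here the metric is given, and we prove that the gap is always present. The K\"ahler identities on tangent cones rule out all small eigenvalues except those coming from holomorphic forms of top degree and weight $0$ or $1$. Invariant theory rules out these.

To compute the index, we follow the sequence of blow-ups of Kirwan \cite{Kirwan2} and Meinrenken--Sjamaar \cite{MS}, and compare the two sides of \eqref{eq intro 2} at each step. The invariance of the $L^2$-index under these blow-ups is a symplectic counterpart of a theorem of Pardon and Stern \cite{PS}, which concerns a particular closed extension of $\db$ on projective varieties with the Fubini--Study metric.

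\subsection*{Outline of this paper}

Section \ref{sec prelim} introduces the operator $D_{M_0}$, and the results are stated in Section \ref{sec results}. Theorem \ref{thm sa} is proved in Sections \ref{sec pert} and \ref{sec cones}. Theorems \ref{thm local} and \ref{thm QR} are proved in Sections \ref{sec compact} and \ref{sec cutting}. Section \ref{sec appl} contains applications and examples.

\subsection*{Notation and conventions}

Throughout, a Lie group $G$ acts properly on a symplectic manifold $(M,\omega)$, with an equivariant momentum map $\mu$. We write $Z := \mu^{-1}(0)$ and $M_0 = M \red G := Z/G$. The vector field induced by $X \in \kg$ is $X^M$, and $\kg \cdot z$ is the tangent space to the orbit through $z$. Signs are as in \cite{HM1, TZ}. The letter $C$ denotes constants that may change from line to line.

\part{Preliminaries and results}

\section{Reduced spaces and Dirac operators} \label{sec prelim}

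\subsection{Local models} \label{sec models}

Let $z \in Z$, let $H := G_z$, and let $\km$ be an $H$-invariant complement to $\kh$ in $\kg$. By the local normal form theorem \cite{BL, SL}, there is a symplectic representation $V$ of $H$, with quadratic momentum map $\mu_V$, such that near $G \cdot z$,
\begin{equation} \label{eq normal form}
M \cong G \times_H (\km^* \times V), \qquad \mu[x,\lambda,v] = \Ad^*(x)\bigl(\lambda + \mu_V(v)\bigr).
\end{equation}
Write $V = V_0 \oplus V_1$, with $V_0 := V^H$. Then $M_0$ is locally isomorphic to
\[
V \red H = V_0 \times Y, \qquad Y := V_1 \red H.
\]
The space $Y$ is a cone of even dimension $2n$. We call $n$ the \emph{codimension} at $z$.

The points of codimension zero form a submanifold $Z^{\circ}$, with
\[
T_zZ^{\circ} = \kg \cdot z + (\ker T_z\mu)^{G_z}.
\]
The \emph{regular part} $M_0^{\circ} := Z^{\circ}/G$ is a manifold, which is open and dense in $M_0$.

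Given an invariant compatible complex structure on $V$, the Kempf--Ness theorem identifies $V \red H$ with the irreducible variety $\Spec \C[V]^H$. The regular part is then a smooth, Zariski open subset, and its reduced metric is K\"ahler \cite{Sj}. In particular, it is connected.

Several proofs will be by \emph{induction on the stabiliser}. Here compact Lie groups are ordered by dimension, and then by the number of components. Points of $V \setminus V_0$ have smaller stabilisers than $H$.

\subsection{Adapted structures}

Our interest is in almost complex structures compatible with $\omega$, but the proofs need a slightly larger class.

\begin{definition}
A $G$-invariant almost Hermitian structure $\tau = (g,J)$ on a neighbourhood of $Z$ is \emph{adapted} if the form $\omega_{\tau} := g(J\cdot,\cdot)$ satisfies
\[
\omega_{\tau}(X^M, \cdot) = \omega(X^M, \cdot) \qquad \text{for all } X \in \kg.
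\]
\end{definition}

Every invariant compatible almost complex structure defines an adapted structure. If $\tau$ is adapted, then $\ker T_z\mu = (J\kg\cdot z)^{\perp}$. So for $z \in Z^{\circ}$, the orthogonal complement to $\kg \cdot z$ in $T_zZ^{\circ}$ is the $G_z$-fixed part of $(\kg\cdot z \oplus J\kg \cdot z)^{\perp}$. This \emph{horizontal space} is $J$-invariant. Hence $\tau$ induces an almost Hermitian structure $\bar\tau = (\bar g, \bar J)$ on $M_0^{\circ}$.

\begin{lemma} \label{lem slice}
In the model \eqref{eq normal form}, an adapted structure $\tau$ on $M$ determines an adapted structure $\tau_V$ near $0 \in V$ that induces the same structure on the regular part. The value of $\tau_V$ at a point is a smooth function of the value of $\tau$ there.
\end{lemma}
\begin{proof}
Embed $V$ as the set of points $[e,0,v]$. Give $T_vV$ the restriction of $\omega_{\tau}$, and the quotient metric on $(T_vV \oplus \km\cdot v)/\km \cdot v$. If $v \in Z$, then $T_vV \oplus \km \cdot v$ is the kernel of the derivative of the $\km^*$-component of $\mu$, so it equals $(J\km\cdot v)^{\perp}$. Thus $T_vV$ is identified with the complex subspace $(\km \cdot v \oplus J\km\cdot v)^{\perp}$, and the form and the metric are compatible at $v$. At other points near $0$, use polar decomposition to replace the metric by a compatible one. The resulting structure is adapted, because $V$ is $H$-invariant. Taking quotient metrics in stages shows that it induces $\bar \tau$.
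\end{proof}

If $\tau$ is an adapted structure on $V$, and $a \in V_0$, then linearising the defining condition at $a$ gives
\begin{equation} \label{eq linearised}
(\omega_{\tau})_a(Xv, \cdot) = \omega(Xv,\cdot) \qquad \text{for all } X \in \kh,\ v \in V.
\end{equation}
So the value of $\tau$ at $a$ is a constant adapted structure, with momentum map $\mu_V$.

\subsection{Dirac operators}

Let $E \to M$ be an equivariant Hermitian vector bundle with an invariant Hermitian connection. We always assume that
\begin{equation} \label{eq E}
\kg_z \text{ acts trivially on } E_z, \text{ for all } z \in Z.
\end{equation}
By Kostant's formula, this holds for a prequantum line bundle and its powers. The spaces $E_z^{G_z}$, for $z \in Z^{\circ}$, define a vector bundle $E_0 \to M_0^{\circ}$. Differentiating invariant sections in horizontal directions defines a connection on $E_0$. In the model \eqref{eq normal form}, we have $E|_V = V \times E_z$, and $H$ acts on $E_z$ through a finite group. The trivial connection then induces a flat connection on $E_0$, which differs from the given one by a bounded one-form.

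\begin{definition}
The \emph{Dirac operator of the reduced space} is the operator
\[
D_{M_0} = D_{\tau} := \sqrt{2}(\db + \db^*)
\]
on $\Omega^{0,*}_c(M_0^{\circ}; E_0)$, defined with respect to $\bar\tau$. The space $H^1$ is the completion of $\Omega^{0,*}_c(M_0^{\circ}; E_0)$ in the norm given by $\|s\|_1^2 := \|s\|^2 + \|\nabla s\|^2$. Here $\|\cdot\|$ is the $L^2$-norm, and $\nabla$ is induced by the Levi--Civita connection.
\end{definition}

The operator $D_{M_0}$ is symmetric, and bounded from $H^1$ to $L^2$. If $J$ is compatible with $\omega$, then $\bar\tau$ is almost K\"ahler, and $D_{M_0}$ is the $\Spinc$-Dirac operator for the canonical Hermitian connection \cite{Gauduchon}.

\section{The results} \label{sec results}

\subsection{Self-adjointness}

\begin{theorem} \label{thm sa}
Suppose $M_0$ is compact, and let $\tau$ be any adapted structure.
\begin{enumerate}
\item If $s$ is an $L^2$-section, and $D_{M_0}s \in L^2$ in the sense of distributions on $M_0^{\circ}$, then $s \in H^1$. So $D_{M_0}$ is essentially self-adjoint, and its closure has domain $H^1$.
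\item The closure of $D_{M_0}$ has compact resolvent.
\item Its index does not depend on the connection on $E$, and is constant along smooth paths of adapted structures.
\end{enumerate}
\end{theorem}

\begin{definition} \label{def quant}
If $M_0$ is compact, its \emph{quantisation} is the integer
\[
Q(M_0,E_0) := \dim \ker_{L^2} D_{M_0}^+ - \dim \ker_{L^2} D_{M_0}^-,
\]
for any invariant almost complex structure on $M$ compatible with $\omega$.
\end{definition}

\subsection{Invariant quantisation}

Suppose $G$ is unimodular. As in \cite{HM1}, choose a $G$-invariant metric on the bundle $M \times \kg \to M$, and use it to view $\mu$ as a map to $\kg$. The \emph{Kirwan vector field} is $\kappa_m := \mu(m)^M_m$. By \eqref{eq normal form}, $\mu(m)$ annihilates $\kg_m$ for all $m$ near $Z$. Therefore $Z$ is open and closed in the zero set of $\kappa$.

We recall Braverman's index \cite{Br2}. Let $Z'$ be an invariant, open and closed, cocompact subset of the zero set of $\kappa$. Let $U$ be an invariant neighbourhood of $Z'$ that contains no other zeros. Make $U$ complete by an invariant conformal change of the metric, and let $D$ be a Dirac operator on $\bigwedge^{0,*}T^*U \otimes E$. Let $w := f\kappa$, for an invariant positive function $f$. On invariant sections,
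\begin{equation} \label{eq Bochner}
\bigl(D + ic(w)\bigr)^2 = D^2 + \Theta + |w|^2,
\end{equation}
where $\Theta$ is a vector bundle endomorphism. One takes $f$ to be admissible in the sense of \cite{Br2}. This implies that at infinity in $U/G$,
\begin{equation} \label{eq admissible}
|w| \to \infty \qquad \text{and} \qquad |\Theta| + |\nabla w| = o(|w|^2).
\end{equation}
Then $D + ic(w)$ is self-adjoint, with compact resolvent, on the invariant sections that are square-integrable transversally to the orbits. Its index $\ind^G(Z',E)$ is independent of $U$, $f$ and the metrics, and is additive in $Z'$. If the whole zero set of $\kappa$ is cocompact, then its index is the invariant quantisation $Q(M,E)^G$ of \cite{HM1}.

\begin{theorem} \label{thm local}
Suppose $G$ is unimodular, $M$ is connected and $M_0$ is compact. Then
\[
\ind^G(Z,E) = Q(M_0,E_0).
\]
\end{theorem}

If $G$ is compact and $\mu$ is proper, one uses a single invariant inner product on $\kg$. Then $Q(M,L)^G$ is the sum of the numbers $\ind^G(Z',L)$ over the components of the zero set of $\kappa$, see \cite{MaZ, Par2}. If $M$ is compact as well, this is the multiplicity of the trivial representation in the equivariant index.

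\begin{theorem}[Quantisation commutes with singular reduction] \label{thm QR}
Suppose $M$ is connected, and let $L \to M$ be an equivariant prequantum line bundle.
\begin{enumerate}
\item If $G$ is compact and connected, and $\mu$ is proper, then
\[
Q(M,L)^G = Q(M_0,L_0).
\]
\item If $G$ is unimodular, and the zero set of $\kappa$ is cocompact, then for all large enough $p$,
\[
Q(M, E \otimes L^p)^G = Q\bigl(M_0, (E \otimes L^p)_0\bigr).
\]
\end{enumerate}
\end{theorem}

\part{Self-adjointness}

\section{Perturbation estimates} \label{sec pert}

We will compare $D_{\tau}$ with the operator of a constant structure in a local model. The difference has unbounded coefficients, so this takes some care.

Fix a set $\cT$ of adapted structures that is \emph{bounded}: on compact sets, the metrics are uniformly equivalent, and all derivatives of the structures are uniformly bounded. The induced metrics on $M_0^{\circ}$ are then uniformly equivalent over compact subsets of $M_0$. In estimates over such a subset, $C^2$-norms on $M$ are taken over a large enough compact set.

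\subsection{Codimension one}

\begin{lemma} \label{lem codim one}
Consider a model $V = V_0 \oplus V_1$ with $n=1$, and fix a constant, invariant, compatible Hermitian structure on $V$, with metric $g_0$.
\begin{enumerate}
\item There is a complex line $\ell \subset V_1$ such that $\mu_V^{-1}(0) = V_0 \times H\ell$. The space $V \red H$ is isometric to the quotient of $V_0 \oplus \ell$ by a finite group of rotations of $\ell$.
\item For $\tau, \tau' \in \cT$, the pullbacks of $\bar\tau$ and $\bar\tau'$ to $V_0 \oplus \ell$ are uniformly Lipschitz near $0$. Their difference has Lipschitz norm at most $C\|\tau-\tau'\|_{C^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The strata of $Y \setminus \{0\}$ have even dimensions and are invariant under scaling. So $Y\setminus\{0\}$ is the regular part of $Y$, and is connected. If $u \in V_1$ is nonzero and $\mu_V(u)=0$, then $\ell := \C u$ is orthogonal to $\kh \cdot u$. Hence the orbits of $\C^{\times}$ in $Y \setminus \{0\}$ are open, and there is only one. This proves the first point.

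Let $\tau = (g,J) \in \cT$. We claim that for all $a \in V_0$ and $u \in \ell$,
\begin{equation} \label{eq orth}
V_0 \oplus \ell \text{ is orthogonal to } \kh \cdot u \text{ with respect to } g_a.
\end{equation}
For $V_0$ this follows from $H$-invariance of $g_a$. If $V_1^{\kh} \neq 0$, then $\ell \subset V_1^{\kh}$, and $\kh \cdot u = 0$. Otherwise, $V_1$ is spanned by the vectors $Xv$, so by \eqref{eq linearised} the restriction of $g_a$ to $V_1$ is compatible with $\omega$. It therefore equals $g_0(e^{S}\cdot,\cdot)$, where $S$ is $H$-equivariant, symmetric, infinitesimally symplectic, and hence complex antilinear. The maps $e^{tS}$ preserve $\mu_V$. So for nonzero $u \in \ell$, the vector $Su$ lies in the tangent space $\ell \oplus \kh\cdot u$ to $H\ell$. Replacing $u$ by $e^{i\theta}u$, we find that
\[
e^{-2i\theta}Su \in \ell \oplus \kh \cdot u \qquad \text{for all } \theta.
\]
As $\kh \cdot u$ is isotropic and orthogonal to $\ell$, this forces $Su \in \ell$. So $e^S\ell = \ell$, and \eqref{eq orth} follows.

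The pullback of the fundamental form of $\bar\tau$ is the restriction of $\omega_{\tau}$, which is smooth. The pullback of $\bar g$ is $g - g(\Pi\cdot,\Pi\cdot)$, with $\Pi$ the orthogonal projection onto the tangent space to the orbit. At the point $(a, re^{i\theta}u)$, this space is $e^{i\theta}\kh\cdot u$. So the coefficients of $g(\Pi\cdot,\Pi\cdot)$ are smooth functions of $\theta$ and of the value of $g$ at that point. They vanish for $r=0$, by \eqref{eq orth}. Their derivatives $r^{-1}\partial_{\theta}$ are therefore bounded by the suprema of their derivatives $\partial_r\partial_{\theta}$. The same applies to the differences of these coefficients for $\tau$ and $\tau'$, and the second point follows.
\end{proof}

\subsection{Arbitrary codimension}

If $n \geq 2$, we use Hardy's inequality on the cone $Y$. For a constant structure, and $r$ the norm of the $V_1$-component, it states that
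\begin{equation} \label{eq Hardy}
\|f/r\| \leq \frac{1}{n-1}\|\partial_r f\|, \qquad f \in C^{\infty}_c(V_0 \times Y^{\circ}).
\end{equation}

\begin{proposition} \label{prop multiplier}
Let $\Omega \subset M_0$ be compact. There is a constant $C$ such that for all $\tau,\tau',\tau'' \in \cT$, one has $|\bar\tau - \bar\tau'| \leq C\|\tau-\tau'\|_{C^0}$ over $\Omega$, and
\[
\bigl\| f\, \nabla^{\bar\tau''}(\bar\tau - \bar\tau') \bigr\| \leq C \|\tau-\tau'\|_{C^2} \|f\|_1
\]
for all $f \in C^{\infty}_c(M_0^{\circ})$ supported in $\Omega$.
\end{proposition}
\begin{proof}
The value of $\bar\tau$ at $G\cdot z$ is a smooth function of $\tau_z$ and of the flag $\kg\cdot z \subset T_zZ^{\circ}$. Flag manifolds are compact, so the first estimate holds.

The second estimate is local on $M_0$, since invariant smooth functions on $M$ give partitions of unity with bounded gradients. We prove it near a point by induction on the stabiliser. By Lemma \ref{lem slice}, we may assume that $M = V$ and $G=H$, and that the point is $0$. If $n=0$, then $\bar\tau$ is the restriction of $\tau$ to $V_0$, and the claim is clear. If $n=1$, it follows from Lemma \ref{lem codim one}.

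Suppose $n \geq 2$. Consider the box
\[
\mathcal{B} := \{(v_0,v_1) \in V_0 \oplus V_1 ;\ |v_0| \leq 1,\ 1/2 \leq |v_1| \leq 2\}
\]
and the maps $\delta_{a,j}(v) := a + 2^{-j}v$, for $a \in V_0$ near $0$ and $j$ large. These maps commute with $H$ and preserve $\mu_V^{-1}(0)$. Pulling back the structures in $\cT$ along them, and multiplying the metrics by $4^j$, gives a bounded set of adapted structures near $\mathcal{B}$. This operation does not increase $C^2$-distances. All points of $\mathcal{B}$ have smaller stabilisers than $H$, so the induction hypothesis applies there. Scaling back, we obtain
\[
\bigl\| f\, \nabla^{\bar\tau''}(\bar\tau - \bar\tau') \bigr\|^2 \leq C \|\tau-\tau'\|_{C^2}^2 \bigl( \|df\|^2 + \|f/r\|^2\bigr)
\]
for $f$ supported in $\delta_{a,j}(\mathcal{B})$, with $C$ independent of $a$ and $j$. Near $0$, the set $V \setminus V_0$ has a cover by such boxes with bounded overlaps, and a subordinate invariant partition of unity with gradients $O(1/r)$. Summing over this cover gives the same inequality for all $f$ supported near $0$. Now apply \eqref{eq Hardy}.
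\end{proof}

If $\tau$ and $\tau'$ are uniformly close, we identify their $L^2$-spaces as follows. Project the $(0,1)$-forms of one structure onto those of the other, take the unitary part of this map, extend it to exterior algebras, and multiply by the square root of the ratio of the volume forms.

\begin{corollary} \label{cor continuity}
For sections supported in a compact subset of $M_0$, and uniformly close $\tau, \tau' \in \cT$, this identification preserves $H^1$, and
\[
\|(D_{\tau} - D_{\tau'})s\| \leq C\|\tau-\tau'\|_{C^2}\|s\|_1.
\]
\end{corollary}
\begin{proof}
Set $\Delta := \bar\tau' - \bar\tau$. The identification is a smooth pointwise function of $\bar\tau$ and $\bar\tau'$. So the difference of the two Dirac operators, or of the two covariant derivatives, applied to $s$, is bounded pointwise by
\[
C|\Delta|\,|\nabla s| + C\bigl(|\nabla\Delta| + |\Delta|\,|\nabla \bar J| + \|\tau - \tau'\|_{C^0}\bigr)|s|.
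\]
In a local model, a constant structure $\tau_0$ induces a K\"ahler structure, so that $|\nabla\bar J| \leq C|\nabla^{\bar\tau_0}(\bar\tau - \bar\tau_0)|$. The claim follows from Proposition \ref{prop multiplier}, applied to the Lipschitz function $f = |s|$, and from Kato's inequality $|df| \leq |\nabla s|$.
\end{proof}

\begin{lemma} \label{lem Rellich}
A bounded sequence in $H^1$, supported in a fixed compact subset of $M_0$, has a subsequence that converges in $L^2$.
\end{lemma}
\begin{proof}
We again work near $0$ in a model, by induction on the stabiliser. By Corollary \ref{cor continuity}, we may use a constant structure. For $n \leq 1$, the claim is Rellich's lemma on $V_0$ or $V_0 \oplus \ell$. For $n \geq 2$, the $L^2$-norm of $s$ on $\{r \leq \varepsilon\}$ is at most $C\varepsilon\|s\|_1$ by \eqref{eq Hardy}, and on $\{r \geq \varepsilon\}$ the induction hypothesis applies.
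\end{proof}

\section{Dirac operators on cones} \label{sec cones}

We will prove the following local property by induction on the stabiliser.
\begin{itemize}
\item[(R)] Every point of $M_0$ has a neighbourhood such that every $L^2$-section $s$ supported in it, with $D_{\tau}s \in L^2$, lies in $H^1$.
\end{itemize}
The main step concerns flat cones. In Subsections \ref{sec hol}--\ref{sec flat}, $V_1$ is a unitary representation of a compact group $H$ with $V_1^H = 0$, and $Y = V_1 \red H$ has complex dimension $n \geq 2$. The bundle $E_0$ carries its flat connection. We assume that (R) holds at all points with smaller stabilisers than $H$, and hence on $Y \setminus\{0\}$.

\subsection{Holomorphic forms of top degree} \label{sec hol}

The following lemma is where invariant theory enters. It is an analytic version of a degree bound for canonical modules of rings of invariants; compare \cite{Knop}.

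\begin{lemma} \label{lem weight}
Let $\varphi$ be a nonzero holomorphic $n$-form on $Y^{\circ}$, with values in $E_0$ or its conjugate. Suppose that $\varphi$ is homogeneous of weight $d$ under $\C^{\times}$, and square-integrable on $\{1 \leq r \leq 2\}$. Then $d \geq n$.
\end{lemma}
\begin{proof}
Let $H^0$ be the identity component of $H$, and $Y' := \Spec \C[V_1]^{H^0}$. The map $Y' \to Y$ is finite, and $\varphi$ pulls back to a holomorphic $n$-form $\varphi'$ on a Zariski open subset of $Y'$, with values in a fixed vector space. The $L^2$-norm of a form of type $(n,0)$ does not depend on the metric, and $\varphi'$ is locally square-integrable away from the vertex. Since the vertex has codimension $n \geq 2$, it follows that $\varphi'$ extends holomorphically to the smooth locus of $Y'$.

By Boutot's theorem \cite{Boutot}, $Y'$ has rational singularities. Hence $\varphi'$ extends holomorphically to a resolution $\widetilde{Y}' \to Y'$. The quotient map $V_1 \to Y'$ lifts to $\widetilde{Y}'$ outside a subset of codimension at least two, because $V_1$ is smooth and the resolution is proper. By Hartogs' theorem, the pullback of $\varphi'$ is a holomorphic $n$-form on all of $V_1$. It is nonzero, since the quotient map is surjective. A nonzero homogeneous holomorphic $n$-form on a vector space has weight at least $n$.
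\end{proof}

\subsection{Separation of variables} \label{sec separation}

Write $Y^{\circ} = (0,\infty) \times \Lambda$, with $\Lambda := \{r=1\}$. This is a K\"ahler cone. Let $\xi$ generate the action by the unit circle in $\C$. It has length one on $\Lambda$, because $iv$ is orthogonal to $\kh\cdot v$ if $\mu_V(v)=0$. Let $\eta$ be the dual one-form on $\Lambda$, and
\[
\vartheta := dr/r + i\eta = \partial \log r^2.
\]
Call a form \emph{transverse} if its contractions with $\partial_r$ and $\xi$ vanish. Let $\cH$ be the space of square-integrable transverse $(0,*)$-forms on $\Lambda$ with values in $E_0$. It is graded by the form degree $q \in \{0,\ldots,n-1\}$, and by the weight $k = -i\cL_{\xi}$, which is an integer. Let $\partial_b$ and $\db_b$ be the tangential Cauchy--Riemann operators, and set
\[
B := \sqrt{2}(\db_b + \db_b^*), \qquad N := k + n - q - \tfrac12.
\]

The formula
\[
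s = r^{q-n+1/2} f + 2^{-1/2}\, \bar\vartheta \wedge r^{q-n+3/2}h
\]
identifies the square-integrable $(0,*)$-forms $s$ on $Y^{\circ}$ unitarily with pairs $(f,h) \in L^2\bigl((0,\infty); \cH \oplus \cH\bigr)$. On transverse forms, $\db = \db_b + \frac12 \bar\vartheta \wedge (r\partial_r - k)$. Since $\db\bar\vartheta = 0$, we obtain
\[
\sqrt{2}\,\db (f,h) = \Bigl( \frac{\sqrt2}{r}\db_b f,\ \partial_r f - \frac{1}{r}Nf - \frac{\sqrt2}{r}\db_b h \Bigr).
\]
Adding the adjoint gives
\begin{equation} \label{eq cone}
D_Y = \gamma\Bigl(\partial_r - \frac{A}{r}\Bigr), \qquad
\gamma := \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}, \qquad
A := \begin{pmatrix} N & B \\ B & -N \end{pmatrix}.
\end{equation}
The operator $A$ is symmetric and elliptic on $\Lambda$, and anticommutes with $\gamma$. Let $H^1(\Lambda)$ be the closure of the compactly supported smooth sections on $\Lambda$ in the first Sobolev norm.

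\begin{lemma} \label{lem link}
The operator $A$ is self-adjoint on $H^1(\Lambda)$, with compact resolvent.
\end{lemma}
\begin{proof}
Suppose $u$ and $Au$ are square-integrable, and let $\chi \in C^{\infty}_c(0,\infty)$ be real and nonzero. By (R) on $Y \setminus \{0\}$, the section $\chi(r)u$ is an $H^1$-limit of compactly supported smooth sections. Integrating these against $\chi$ in the variable $r$ shows that $u \in H^1(\Lambda)$. Compactness follows from Lemma \ref{lem Rellich}, applied to sections of the form $\chi(r)u$.
\end{proof}

\subsection{The spectral gap}

We decompose $A$ into blocks, as in computations of eta invariants of circle bundles; see for example \cite{Savale}.

\begin{proposition} \label{prop gap}
The operator $A$ has no spectrum in $[-1/2,1/2]$.
\end{proposition}
\begin{proof}
The operator $A$ preserves weights, so we fix a weight $k$. Then $N$ is bounded, and by Lemma \ref{lem link}, $B$ is self-adjoint with compact resolvent. The compactly supported smooth forms of weight $k$ are a core for $B$.

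Locally, the quotient of $\Lambda$ by the flow of $\xi$ is a K\"ahler manifold of dimension $n-1$, with K\"ahler form $\frac12 d\eta$. Transverse forms of weight $k$ are forms on this quotient, twisted by a line bundle with curvature $-ik\,d\eta$. For a form $\psi$ of degree $q$, the Bochner--Kodaira--Nakano identity therefore reads
\begin{equation} \label{eq Nakano}
\|B\psi\|^2 = 2\|\partial_b\psi\|^2 - 4km\|\psi\|^2, \qquad m := n-1-q.
\end{equation}
It holds on the core, and so on the domain of $B$. In the same way, $\db_b^2 = 0$ implies that the quadratic form $\|B\psi\|^2$ is diagonal with respect to the degree. So the eigenspaces of $B^2$ are graded. They are finite-dimensional, consist of smooth forms, and are preserved by $B$, and hence by $\db_b$ and $\db_b^*$. The weight $k$ part of $\cH$ is thus an orthogonal sum of blocks of the following two kinds.

\emph{Blocks spanned by unit vectors $\psi$ and $\psi'$ of degrees $q$ and $q+1$, with $B\psi = b\psi'$ and $B\psi' = b\psi$, where $b>0$.} Here $m \geq 1$, and $N$ has the eigenvalue $k+m+\frac12$ on $\psi$ and $k+m-\frac12$ on $\psi'$. The corresponding eigenvalues of $A$ are
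\[
\pm\tfrac12 \pm \nu, \qquad \nu := \sqrt{(k+m)^2 + b^2}.
\]
If $k \geq 0$, then $\nu > k+m \geq 1$. If $k<0$, then $b^2 \geq -4km$ by \eqref{eq Nakano}, so that $\nu \geq m-k \geq 2$. In both cases, the eigenvalues lie outside $[-1/2,1/2]$.

\emph{Blocks spanned by a form $\psi$ of degree $q$ with $B\psi = 0$.} The corresponding eigenvalues of $A$ are $\pm(k+m+\frac12)$. If $m \geq 1$, then \eqref{eq Nakano} forces $k \geq 0$, and these have absolute value at least $3/2$. If $m=0$, they lie in $[-1/2,1/2]$ only if $k=0$ or $k=-1$. In that case $\partial_b\psi = 0$ by \eqref{eq Nakano}. As $\bar\psi$ has the maximal transverse degree $(n-1,0)$, the form
\[
\varphi := r^{-k}\, \vartheta \wedge \bar\psi
\]
is then a holomorphic $n$-form of weight $-k \leq 1$. It is square-integrable on $\{1 \leq r \leq 2\}$. Since $n \geq 2$, this contradicts Lemma \ref{lem weight}.
\end{proof}

\subsection{The flat model} \label{sec flat}

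The passage from a spectral gap to self-adjointness is standard \cite{BS, Chou}. We include it because we also need the domain.

\begin{proposition} \label{prop flat}
The operator $D_Y$ is essentially self-adjoint, and $\|\nabla s\| \leq C\|D_Ys\|$ for all $s \in \Omega^{0,*}_c(Y^{\circ};E_0)$.
\end{proposition}
\begin{proof}
Write $(f,h) = r^{1/2}u(t)$, with $t = \log r$. By \eqref{eq cone} and symmetry of $A$,
\[
\|D_Ys\|^2 = \int_{\R} \Bigl( \|\partial_t u\|^2 + \bigl\|(A - \tfrac12)u\bigr\|^2 \Bigr)\, dt.
\]
By Lemma \ref{lem link} and Proposition \ref{prop gap}, $A - \frac12$ is an isomorphism from $H^1(\Lambda)$ to $\cH \oplus \cH$. This gives the estimate.

Suppose $s$ is square-integrable, and $D_Ys = \pm is$. Let $u$ be an eigenvector of $A$, with eigenvalue $a > 1/2$. As $u$ and $\gamma u$ lie in $H^1(\Lambda)$, we may pair the equation with them. The components $x(r)$ and $y(r)$ of $s$ along $u$ and $\gamma u$ satisfy
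\[
x' - ax/r = \pm iy, \qquad y' + ay/r = \mp ix.
\]
Hence $y'' = \bigl(1 + a(a+1)r^{-2}\bigr)y$. The solutions that are square-integrable at infinity are the multiples of $r^{1/2}K_{a+1/2}(r)$, with $K_{a+1/2}$ the modified Bessel function. This function grows like $r^{-a}$ at zero. So $y=0$, and then $x=0$. By Proposition \ref{prop gap}, the vectors $u$ and $\gamma u$ of this kind span $\cH \oplus \cH$. Therefore $s=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm sa}}

We first prove (R) at a point with stabiliser $H$, assuming it for smaller stabilisers. By Lemma \ref{lem slice}, we may work near $0 \in V$. Bounded perturbations do not affect (R), so we use the flat connection on $E_0$. Let $\tau_0$ be the constant structure equal to $\tau$ at $0$. By \eqref{eq linearised}, we may replace $\omega$ by $\omega_{\tau_0}$.

We claim that $D_{\tau_0}$ is essentially self-adjoint on $V_0 \times Y^{\circ}$, and that its closure has domain $H^1$. For $n=0$, this is the Euclidean case. For $n=1$, Lemma \ref{lem codim one} identifies $D_{\tau_0}$ with the Euclidean Dirac operator on the sections over $V_0 \oplus \ell$ that are invariant under the stabiliser of $\ell$ in $H$. The claim then holds because smooth sections supported away from a subspace of real codimension two are dense in the Euclidean Sobolev space $H^1$. For $n \geq 2$, the operator $D_{\tau_0}$ is the graded tensor sum of the Euclidean Dirac operator $D_{V_0}$ and $D_Y$. So it is essentially self-adjoint by Proposition \ref{prop flat}, and
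\[
\|\nabla s\|^2 \leq C\bigl(\|D_{V_0}s\|^2 + \|D_Ys\|^2\bigr) = C\|D_{\tau_0}s\|^2.
\]

Let $\tau_t$ be the pullback of $\tau$ along multiplication by $t>0$, with the metric multiplied by $t^{-2}$. On the unit ball, $\|\tau_t - \tau_0\|_{C^2} = O(t)$. Let $\chi$ be a real invariant function supported in this ball, equal to $1$ near $0$. By Corollary \ref{cor continuity} and the Kato--Rellich theorem, the operator
\[
D' := D_{\tau_0} + \chi(D_{\tau_t} - D_{\tau_0})\chi
\]
is essentially self-adjoint for small $t$, and its closure has domain $H^1$. If $s$ is an $L^2$-section supported near $0$, and $D_{\tau_t}s \in L^2$, then $s$ lies in the domain of the adjoint of $D'$. So $s \in H^1$. Scaling back proves (R).

If $M_0$ is compact, the first point of the theorem follows from (R) and a partition of unity. The second point then follows from Lemma \ref{lem Rellich}. A change of connection is a bounded perturbation, and by Corollary \ref{cor continuity}, a path of adapted structures locally gives a norm-continuous path of Fredholm operators from $H^1$ to $L^2$. This proves the third point. \hfill $\square$

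\part{The index}

\section{Reduction to compact groups} \label{sec compact}

We use Atiyah's index of transversally elliptic symbols for compact groups \cite{Atiyah}. It is invariant under homotopy, excision and direct images along embeddings. It is also multiplicative for fibre bundles with compact fibres, a compact structure group and an elliptic symbol along the fibres.

In the setting of Theorem \ref{thm local}, the kernel of the action is a compact normal subgroup. We may assume that $Z$ is nonempty, so that $\mu$ vanishes on the Lie algebra of this kernel. Dividing by the kernel, and replacing $E$ by the subbundle it fixes, changes neither side of the theorem. So we assume that the action is effective. Let $P \to M$ be the unitary frame bundle of $TM$, with structure group $K$. Then $G$ acts freely and properly on $P$, so $W := P/G$ is a $K$-manifold.

\subsection{The invariant index as a topological index}

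Pull the symbol $c(\zeta + \kappa)$, for $\zeta \in T^*U$, back to $P|_U$ using an invariant connection. It descends to a $K$-transversally elliptic symbol $\sigma_W$ on the open subset $P|_U/G$ of $W$. For compact $G$, the following fact is due to Braverman \cite{Br1}. Our proof uses the positivity criterion of Connes--Skandalis and Kucerovsky \cite{CS, Kucerovsky}.

\begin{lemma} \label{lem top}
The number $\ind^G(Z,E)$ equals the $K$-invariant part of the index of $\sigma_W$.
\end{lemma}
\begin{proof}
We may assume that $U=M$. The Hilbert space on which $D_w := D+ic(w)$ acts is the space of $K$-invariant $L^2$-sections on $W$. Choose invariant functions $\psi, u \geq 0$, with $\psi$ compactly supported on $W$, such that $\psi^2 + u^2|w|^2 = 1$. For a covector $\hat\zeta$ on $W$, let $\zeta \in T^*M$ be the horizontal part of its pullback to $P$. Let $T_0$ be an odd, self-adjoint, $K$-invariant pseudodifferential operator of order zero on $W$, with compactly supported kernel and principal symbol $\psi\, ic(\zeta)/|\hat\zeta|$. Set
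\[
T := T_0 + u\,ic(w).
\]
On covectors conormal to the $K$-orbits, we have $|\zeta| = |\hat\zeta|$ and $\zeta \perp w$. So $T^2-1$ is compact on invariant sections, and the symbol of $T$ defines the same class as $\sigma_W$. The index of $T$ on invariant sections is therefore the invariant part of the index of $\sigma_W$.

The anticommutator $\{D_w,T\}$ is bounded below on invariant sections. Indeed, $\{D,T_0\}$ has order one and a nonnegative principal symbol, so it is bounded below by the sharp G{\aa}rding inequality. The operator $\{ic(w),T_0\}$ is bounded. And $\{D_w, u\,ic(w)\}$ is a vector bundle endomorphism, which equals $2|w| + o(|w|)$ at infinity, by \eqref{eq Bochner} and \eqref{eq admissible}.

Set $R_t := (1+t^2+D_w^2)^{-1}$. As quadratic forms,
\[
\{D_wR_t, T\} = R_t\bigl( (1+t^2)\{D_w,T\} + D_w\{D_w,T\}D_w \bigr)R_t \geq -CR_t.
\]
Integrating over $t>0$, we find that $T' := D_w(1+D_w^2)^{-1/2}$ satisfies $\{T',T\} \geq 0$ modulo compact operators. So the segment from $T$ to $T'$ consists of Fredholm operators.
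\end{proof}

\subsection{Changing the group}

\begin{proposition} \label{prop compact}
There are a Hamiltonian $K$-manifold $M'$, with compact zero level $Z'$, and a bundle $E' \to M'$ satisfying \eqref{eq E}, such that
\[
Q(M'_0,E'_0) = Q(M_0,E_0) \qquad \text{and} \qquad \ind^K(Z',E') = \ind^G(Z,E).
\]
\end{proposition}
\begin{proof}
Let $\widehat M$ be an invariant neighbourhood of $P \times \{0\}$ in $P \times \kk^*$ on which the minimal coupling form is symplectic. It is a Hamiltonian $G\times K$-manifold on which each factor acts freely, and $\widehat M \red K = M$. Set $M' := \widehat M \red G$, and let $E'$ be induced by the pullback of $E$. Then
\[
M'_0 = \widehat M \red (G \times K) = M_0,
\]
and corresponding points have isomorphic stabilisers. A compatible almost complex structure on $\widehat M$ induces ones on $M$ and $M'$, and these induce the same structure on $M_0^{\circ}$. This gives the first equality.

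For the second, let $G_1$ be either of the two factors, and $G_2$ the other. Let $Z_1 \subset \widehat M$ be the zero level for $G_1$, and $M_1 := Z_1/G_1$, with $G_2$-momentum map $\mu_2$. We claim that the symbol $c(\zeta + \kappa)$ of $\widehat M$ is homotopic, near the zero level for $G \times K$, to the direct image along $Z_1 \hookrightarrow \widehat M$ of the pullback of the corresponding symbol of $M_1$. The argument is the one used for regular values in \cite{Par1}.

Near $Z_1$, we have $\widehat M = Z_1 \times \kg_1^*$, with momentum map $(\lambda, \mu_2 + a^*\lambda)$. Here $a\colon \kg_2 \to \kg_1$ is the contraction of an invariant connection on $Z_1 \to M_1$ with the action by $\kg_2$. Use this connection, and a metric connection on the bundle $Z_1 \times_{G_1} \kg_1^*$, to split the tangent bundle as $TM_1 \oplus \kg_1 \oplus \kg_1^*$. For $t \in [0,1]$, set
\[
\phi_t := \mu_2 + ta^*\lambda, \qquad \kappa_t := \bigl( \phi_t^{M_1},\ \lambda + ta\phi_t,\ t\phi_t\cdot\lambda \bigr).
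\]
Then $\kappa_1$ is the Kirwan vector field. Suppose $\kappa_t$ is orthogonal to the orbit at some point. Pairing it with $\kg_1$ gives $\lambda + ta\phi_t = 0$. Pairing it with the vector induced by $\phi_t$ then gives $\phi_t^{M_1} = 0$. As $\mu_2$ annihilates stabilisers, we find that
\[
0 = \langle \mu_2, \phi_t\rangle = |\phi_t|^2 + |\lambda|^2.
\]
So the point lies in the zero level, and the symbols $c(\zeta + \kappa_t)$ form a transversally elliptic homotopy. For $t=0$, we get the product of the symbol of $M_1$ and the Bott symbol on $\kg_1^*$, which proves the claim.

Now divide by $G$. The manifold $\widehat M/G$ contains both $W$ and $M'$, and by the claim, $\sigma_W$ and the symbol of $M'$ have homotopic direct images in it. Lemma \ref{lem top} gives the second equality.
\end{proof}

\section{Cutting along the deepest stratum} \label{sec cutting}

By Proposition \ref{prop compact}, it is enough to prove Theorem \ref{thm local} when $G$ is compact and connected, and $Z$ is compact. We assume this until the last subsection, but no longer require $M$ to be connected. We use a single invariant inner product on $\kg$, and write
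\[
e(M) := \ind^G(Z,E) - Q(M_0,E_0).
\]
We will need the following vanishing theorem, in which no regularity is assumed.

\begin{theorem}[Tian--Zhang \cite{TZ}, Paradan \cite{Par1}] \label{thm vanishing}
Let $Z'$ be a compact, open and closed subset of the zero set of $\kappa$, disjoint from $Z$. Then $\ind^G(Z',E) = 0$ in each of the following cases:
\begin{enumerate}
\item $E$ is a prequantum line bundle;
\item $\mu(m)$ acts trivially on $E_m$ for all $m \in Z'$, and $Z'$ contains no local minimum of $\|\mu\|^2$.
\end{enumerate}
\end{theorem}

\subsection{The models}

Let $Z_1$ be a connected component of the set of points in $Z$ whose stabilisers have maximal dimension. By \eqref{eq normal form}, it is a compact submanifold, on which $\omega$ has constant rank, and $\Sigma := Z_1/G$ is a symplectic orbifold. Let $\cN \to Z_1$ be its symplectic normal bundle, with an invariant Hermitian structure. There are a Hermitian vector space $V$ and a compact, connected group $H < \U(V)$, with $V^H=0$, such that for all $z \in Z_1$ the image of $G_z^0$ in $\U(\cN_z)$ corresponds to $H$ in some unitary frame. These frames form a principal bundle $P_1 \to Z_1$, whose structure group $\Gamma$ is the normaliser of $H$ in $\U(V)$.

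Set $\km_z := \kg_z^{\perp}$. Choose an invariant connection $\theta$ on $P_1$ for which the vectors induced by $\km_z$ at points over $z$ are horizontal. Let $S$ be the disc bundle $\{|\lambda|<\delta\}$ in the bundle over $Z_1$ with fibres $\km_z$. For small $\delta$, it has a symplectic form $\omega_S$ that extends $\omega|_{Z_1}$, with momentum map $\lambda$.

For a Hamiltonian $\Gamma$-manifold $F$, with momentum map $\Phi$, consider
\[
M(F) := S \times_{Z_1} (P_1 \times_{\Gamma} F).
\]
It carries the minimal coupling form, which is the sum of $\omega_S$, the form along the fibres defined via $\theta$, and the pairing of $\Phi$ with the curvature of $\theta$. This form is symplectic where $\Phi$ is small. Its momentum map is
\[
\mu = \lambda + \mu_H,
\]
where $\mu_H$ is the momentum map for $H$ on $F$, viewed as an element of $\kg_z$. So the reduced space $M(F)_0$ is an orbifold bundle over $\Sigma$, with fibre $F_0 := F \red H$ and structure group $\Gamma/H$. We pull $E|_{Z_1}$ back to $M(F)$. This pullback satisfies \eqref{eq E}.

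By the constant rank embedding theorem \cite{MS, SL}, a neighbourhood of $Z_1$ in $M$ is isomorphic to one in $M(V)$. Fix small numbers $0 < \varepsilon < R/4$. Define $F$ and $\widetilde F$ as the symplectic cuts \cite{Lerman}
\[
F := \{|v| \leq R\}/\!\sim, \qquad \widetilde F := \{\varepsilon \leq |v| \leq R\}/\!\sim
\]
of $V$, where $\sim$ collapses the orbits of the unit circle in the boundary. So $F$ is a projective space, and $\widetilde F$ is its blow-up at a point. Both have $\U(V)$-invariant K\"ahler structures. After shrinking $M$ around $Z$, we define $\widetilde M$ in the same way, by removing $\{|v|<\varepsilon\}$ from $M$ and collapsing the circles in the boundary. If $V=0$, then $F$ is a point, $\widetilde F$ is empty, and $\widetilde M$ is obtained by deleting a component of $M$.

\begin{lemma} \label{lem cut}
One has $e(M) + e(M(\widetilde F)) = e(\widetilde M) + e(M(F))$.
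\end{lemma}
\begin{proof}
This is the relative index argument of \cite{GL}. The manifolds $M \sqcup M(\widetilde F)$ and $\widetilde M \sqcup M(F)$ consist of the same two inner pieces and the same two outer pieces, glued in opposite ways along two copies of the collar $\{R/4 < |v| < R/2\}$. Choose compatible almost complex structures and connections that agree on corresponding pieces. Let $\alpha$ be a function of $|v|$ that increases from $0$ to $\pi/2$ across the collar. Rotation through the angle $\alpha$, acting on pairs of sections over the collar, extends to a unitary isomorphism between the spaces of sections on the two manifolds.

This isomorphism intertwines operators of order zero with symbols $c(\zeta+\kappa)$, up to compact operators. On the reduced spaces, it preserves $H^1$ and intertwines the Dirac operators up to a bounded operator, since $d\alpha$ is bounded. By Theorem \ref{thm sa}, both terms in the definition of $e$ satisfy the stated equality.
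\end{proof}

\subsection{Indices on the reduced models}

Let $n$ be the complex dimension of $V \red H$.

\begin{lemma} \label{lem kernels}
If $n \geq 1$, then the $L^2$-kernels of $D_{F_0}$ and $D_{\widetilde F_0}$, with trivial coefficients, are isomorphic as graded representations of $\Gamma/H$.
\end{lemma}
\begin{proof}
Let $F'$ be $F$ or $\widetilde F$. The regular part of $F'_0$ is K\"ahler. So $\|D_{F'_0}s\|^2 = 2\|\partial s\|^2$ for compactly supported $(0,*)$-forms $s$, and hence for all $s \in H^1$. If $\varphi$ is a holomorphic form, then $\db^*\bar\varphi = 0$ by the K\"ahler identities. With Theorem \ref{thm sa}, this has two consequences. A holomorphic form $\varphi$ such that $\varphi$ and $d\varphi$ are square-integrable is closed. And the $L^2$-kernel of $D_{F'_0}$ consists of the conjugates of these forms.

Let $\varphi$ be such a form, and let $\xi$ generate the circle action. This vector field is bounded. So the holomorphic form $\iota_{\xi}\varphi$ is square-integrable. So is $d\iota_{\xi}\varphi = \cL_{\xi}\varphi$, because the kernel is a finite-dimensional representation of the circle. Hence $\cL_{\xi}\varphi = 0$, and then also $\cL_{J\xi}\varphi = 0$.

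Let $\Lambda$ and $\eta$ be as in Subsection \ref{sec separation}, for the cone $V \red H$. Outside the divisors created by the cuts, the regular part of $F'_0$ is $I \times \Lambda$, for a bounded interval $I$. By $\U(V)$-invariance, its metric has the form
\[
d\rho^2 + a(\rho)^2\eta^2 + b(\rho)^2 g_{\mathrm{tr}},
\]
where $g_{\mathrm{tr}}$ is the transverse metric on $\Lambda$. The functions $a$ and $b$ are bounded. At the outer end of $I$, the function $a$ vanishes to first order, and $b$ is positive. Write
\[
\varphi = \alpha + (d\rho/a + i\eta)\wedge\beta,
\]
with $\alpha$ and $\beta$ transverse. By the previous paragraph, $\alpha$ and $\beta$ are invariant under $\xi$ and independent of $\rho$. The integral of $d\rho/a$ diverges at the outer end, so square-integrability forces $\beta=0$. Thus $\varphi$ is the pullback of a closed, transverse, square-integrable form of type $(*,0)$ on $\Lambda$.

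Conversely, the pullback of such a form of degree $q \leq n-1$ is closed and holomorphic. It is square-integrable, since $ab^{2(n-1-q)}$ is bounded. It therefore extends holomorphically across the parts of the divisors that lie in the regular part. This description of the kernel is the same for $F$ and $\widetilde F$.
\end{proof}

\begin{proposition} \label{prop down}
Let $F'$ be $F$ or $\widetilde F$, and let $\cK \to \Sigma$ be the graded orbifold bundle associated to $\ker_{L^2}D_{F'_0}$. Then $Q(M(F')_0,E_0)$ is the index of the Dirac operator on the orbifold $\Sigma$, twisted by $\cK$ and by the orbifold bundle induced by $E$.
\end{proposition}
\begin{proof}
Write the Lie algebra of $\Gamma$ as a sum of ideals $\kh \oplus \kc$. The $\kc$-component of $\theta$ vanishes on $G$-orbits, so the contraction of the $\kc$-component of its curvature with any vector tangent to an orbit is zero. Scale the corresponding term in the coupling form down to zero. For small $R$, the resulting forms are nondegenerate. Polar decomposition with respect to the sum of the metrics on $S$ and $F'$ turns them into a path of adapted structures. The remaining curvature term vanishes where $\mu_H=0$. So at the end of the path, the regular part of $M(F')_0$ carries the orthogonal sum of the structures on $\Sigma$ and $F'_0$, split by the connection. By Theorem \ref{thm sa}, we may compute the index with this structure.

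The exterior derivative is the sum of a vertical part, a horizontal part, and contraction with the curvature of the fibration. This curvature takes values in the vector fields on $F'_0$ induced by $\kc$, which are bounded. So up to a bounded operator, the Dirac operator is
\[
D' := D_{F'_0} + D_h,
\]
where $D_{F'_0}$ acts along the fibres, and $D_h$ is defined by the horizontal part. The two terms anticommute, because $\Gamma/H$ acts by holomorphic isometries. Hence
\[
\|D's\|^2 = \|D_{F'_0}s\|^2 + \|D_hs\|^2
\]
on compactly supported smooth sections, which form a core for $D'$. Since $D_{F'_0}$ has discrete spectrum, every element of $\ker_{L^2}D'$ takes values in the fibrewise kernel $\cK$. The projection onto $\cK$ commutes with $D_h$, and on its image $D_h$ is the twisted Dirac operator on $\Sigma$. So $\ker_{L^2}D'$ is contained in the kernel of that operator. Conversely, elements of that kernel are square-integrable solutions of $D's=0$.
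\end{proof}

\subsection{Invariant indices of the models}

Let $Q(\Sigma,E)$ be the index of the Dirac operator on the orbifold $\Sigma$, twisted by the orbifold bundle induced by $E$.

\begin{proposition} \label{prop up}
Let $F'$ be $F$ or $\widetilde F$, and suppose $F'_0$ is nonempty. Then the zero level $Z(F')$ of $M(F')$ satisfies
\[
\ind^G(Z(F'),E) = Q(\Sigma,E).
\]
\end{proposition}
\begin{proof}
For $t \in [0,1]$, let $\kappa_t$ be the vector field on $M(F')$ induced by $\lambda + t\mu_H$. Its projection to $Z_1$ is the vector induced by $\lambda \in \km_z$, so it only vanishes on the compact set $\{\lambda=0\}$. The invariant part of the index of $c(\zeta+\kappa_t)$ is therefore independent of $t$.

The vector field $\kappa_0$ is the horizontal lift of the Kirwan vector field of $S$. The $\Gamma$-equivariant index of the Dolbeault operator on the rational variety $F'$ is the trivial representation. By multiplicativity, the index for $t=0$ is that of the symbol $c(\zeta+\kappa)$ on $S$. This symbol is the product of the Bott symbol on the fibres $\km_z$ and the pullback of the Dirac symbol of $\Sigma$ to $Z_1$. So the invariant part of its index is $Q(\Sigma,E)$.

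The vector field $\kappa_1$ is the Kirwan vector field. Its zeros are the points with $\lambda=0$ that are critical for $\|\mu_H\|^2$ on their fibre. At such a point, $\mu$ lies in $\kg_z$, so it acts trivially on $E$. Since $F'$ is compact and connected, and $\mu_H$ has a zero, all local minima of $\|\mu_H\|^2$ on $F'$ are zeros of $\mu_H$, by \cite{Kirwan1}. By the second case of Theorem \ref{thm vanishing}, only $Z(F')$ contributes to the invariant part of the index for $t=1$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm local} and \ref{thm QR}}

\noindent\emph{Proof of Theorem \ref{thm local}.}
We claim that $e(M(F)) = e(M(\widetilde F))$. If $n \geq 1$, this follows from Lemma \ref{lem kernels} and Propositions \ref{prop down} and \ref{prop up}. If $n=0$, then $\widetilde F_0$ is empty, so $e(M(\widetilde F)) = 0$. And $F_0$ is a point, so $e(M(F))=0$ by the same two propositions. By Lemma \ref{lem cut}, we conclude that
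\[
e(M) = e(\widetilde M).
\]

Consider a point of the zero level of $\widetilde M$ on the new divisor, represented by $v \in \cN_z$. If $X \in \kg$ fixes it, then $X \in \kg_z$, and $Xv = iav$ for some $a \in \R$. The vanishing of $\mu$ forces $a=0$. Since $V^H=0$, the stabiliser of this point has lower dimension than $G_z$. So passing from $M$ to $\widetilde M$ removes one of the finitely many components of the set where stabilisers have maximal dimension, and creates no new ones. After finitely many such steps the zero level is empty, and then $e=0$. \hfill $\square$

\medskip
\noindent\emph{Proof of Theorem \ref{thm QR}.}
The first point follows from Theorem \ref{thm local} and the first case of Theorem \ref{thm vanishing}.

For the second, let $Z'$ be the complement of $Z$ in the zero set of $\kappa$. We show that $\ind^G(Z', E \otimes L^p) = 0$ for large $p$, by the argument of \cite{HM1, MZ}. Choose the neighbourhood $U$ of $Z'$ to be disjoint from $Z$. Choose $f$ to be admissible for $E$ and $E \otimes L$, and hence for all bundles $E \otimes L^p$. By Kostant's formula, tensoring with $L^p$ adds the term $4\pi pf\|\mu\|^2$ to the endomorphism $\Theta$ in \eqref{eq Bochner}. By \eqref{eq admissible}, $\Theta + |w|^2$ is positive outside a cocompact subset of $U$, and on this subset $f\|\mu\|^2$ has a positive lower bound. So for large $p$, the deformed operator has no invariant kernel. The claim now follows from additivity of the index and Theorem \ref{thm local}. \hfill $\square$

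\section{Applications and examples} \label{sec appl}

\subsection{Multiplicities and desingularisations}

Suppose $G$ and $M$ are compact and connected. For a dominant integral weight $\lambda$, let $\pi_{\lambda}$ be the quantisation of the coadjoint orbit $G \cdot \lambda$. Let $M_{\lambda}$ be the reduced space at zero of the product of $M$ and this orbit with the opposite symplectic form, and let $L_{\lambda}$ be the reduced prequantum bundle.

\begin{corollary}
One has
\[
Q(M,L) = \bigoplus_{\lambda} Q(M_{\lambda},L_{\lambda})\, \pi_{\lambda},
\]
where every multiplicity is the $L^2$-index of Definition \ref{def quant}. In particular, this index equals the Riemann--Roch numbers of the partial and shift desingularisations of $M_{\lambda}$ in \cite{MS}.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm QR} to the product just described. By \cite{MS}, the two desingularisations compute the same multiplicity.
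\end{proof}

\begin{example}
Let $\SU(2)$ act diagonally on $M = (S^2)^6$, with $L$ of degree one on each factor. Then $M_0$ is the space of equilateral hexagons in $\R^3$, up to orientation-preserving isometries. It has ten singular points, the collinear hexagons. They are modelled on $\C^4 \red \U(1)$, with weights $(1,1,-1,-1)$, and are not orbifold points. For every invariant compatible almost complex structure on $M$, the Dirac operator on their complement is essentially self-adjoint. Its $L^2$-index is $5$, the dimension of the space of invariants in $(\C^2)^{\otimes 6}$.
\end{example}

\subsection{Noncompact reduced spaces}

Because property (R) is local, essential self-adjointness also holds for reduced spaces such as those of cotangent bundles.

\begin{corollary}
Suppose $J$ is an invariant compatible almost complex structure whose metric on $M$ is complete. Then $D_{M_0}$ is essentially self-adjoint, whether or not $M_0$ is compact.
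\end{corollary}
\begin{proof}
By completeness, there are invariant smooth functions $\chi_j\colon M \to [0,1]$ with cocompact supports that converge to $1$ pointwise, and whose gradients tend to zero uniformly. If $s$ and $D_{M_0}s$ are square-integrable, then $\chi_js \in H^1$ by (R), and $\chi_js \to s$ in the graph norm.
\end{proof}

\begin{remark}
These results are special to reduced spaces. On a flat cone of angle greater than $2\pi$, the operator $\db+\db^*$ is not essentially self-adjoint. Such cones occur at cusps of algebraic curves, where the index does depend on the closed extension \cite{BPS}. Lemmas \ref{lem codim one} and \ref{lem weight} are the reasons why symplectic reduction never produces this behaviour.
\end{remark}

\end{document}
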